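\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Extending categorified TQFTs one handle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\D{\mathbb{D}}
\renewcommand\S{\mathbb{S}}
\newcommand\CC{\mathcal{C}}
\newcommand\ZZ{\mathcal{Z}}
\newcommand\A{\mathcal{A}}
\newcommand\one{\mathbf{1}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\Lex}{\mathbf{Lex}}
\newcommand{\Sat}{\mathbf{Sat}}
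\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Perf}{Perf}

\begin{document}
\maketitle

\begin{abstract}
Ha\"ioun showed that a categorified TQFT extends to a once-extended TQFT when it is given values on the standard handles which cancel and are invariant under reversal of the attaching spheres. We prove that the second condition follows from the first, in every dimension and for every target, and that the resulting presentation is irredundant.

For theories valued in finite linear categories, semisimple or not, we then determine exactly when values on the handles exist. The 0-handle must be non-degenerate and finitely many explicit objects must be semisimple. This covers non-compact theories. Finally, we show that in a general target a non-degenerate 0-handle and the existence of all adjoints do not suffice.
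\end{abstract}
\tableofcontents

\section{Introduction}
Many topological quantum field theories (TQFTs) are built in two stages. One first assigns categories to closed $n$-manifolds, functors to $(n+1)$-cobordisms and natural isomorphisms to diffeomorphisms. This is a \emph{categorified TQFT}, a symmetric monoidal 2-functor
$$\ZZ^\varepsilon:\Cob_{n+1+\varepsilon}\to\CC .$$
Anomaly-free modular functors and skein theories are of this kind. One then tries to assign values to $(n+2)$-cobordisms with corners, so as to obtain a \emph{once-extended TQFT}
$$\ZZ:\Cob_{n+1+1}\to\CC .$$
In non-semisimple examples the second stage often succeeds only on the sub-bicategory $\Cob^{nc}_{n+1+1}$, in which each component of an $(n+2)$-cobordism has some outgoing boundary. Such theories are called \emph{non-compact}.

Building on the work of Juh\'asz \cite{Juh}, Ha\"ioun \cite[Thm.~3.8]{Hai} reduced the second stage to a finite problem. An extension of $\ZZ^\varepsilon$ amounts to values $Z_0,\dots,Z_{n+2}$ on the standard handles $H_0,\dots,H_{n+2}$ such that
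\begin{itemize}
\item[(a)] $Z_k$ and $Z_{k+1}$ cancel, for $0\le k\le n+1$, and
\item[(b)] $Z_k$ is $\iota$-invariant, that is, unchanged by reversing the attaching sphere, for $1\le k\le n+1$.
\end{itemize}
He also proved that an extension is determined by $Z_0$ \cite[Thm.~6.1]{Hai}. Two questions remain. Are all of these $2n+3$ relations needed? And for which pairs $(\ZZ^\varepsilon,Z_0)$ do the other handles exist?

\subsection{Results}
Our first result removes hypothesis (b).

\begin{maintheorem}\label{ThmA}
Let $n\geq0$, let $\CC$ be any symmetric monoidal bicategory and let $\ZZ^\varepsilon:\Cob_{n+1+\varepsilon}\to\CC$ be a categorified TQFT. Suppose that the 2-morphisms
$$Z_k:\ZZ^\varepsilon(S^{k-1}\times\D^{n+2-k})\to\ZZ^\varepsilon(\D^k\times S^{n+1-k}),\qquad 0\le k\le n+2,$$
satisfy {\rm(a)}. Then $\ZZ^\varepsilon$ has a unique extension $\ZZ:\Cob_{n+1+1}\to\CC$ with $\ZZ(H_k)=Z_k$. The same holds for $\Cob^{nc}_{n+1+1}$ if $Z_{n+2}$ and the relation involving it are omitted. No generator and no relation can be deleted from these presentations.
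\end{maintheorem}

Ha\"ioun observed that (b) can be traded for a second family of cancellation relations, with intersection number $-1$ \cite[Rem.~6.2]{Hai}. Theorem \ref{ThmA} says that neither family is needed. Its proof combines his uniqueness argument with the symmetries of a cancelling pair.

Our main result answers the second question for the bicategory $\Lex$ of finite linear categories and left exact functors over an algebraically closed field $\Bbbk$ of any characteristic. We call $Z_0$ \emph{non-degenerate} if it is the unit of an adjunction between the values of the two hemispheres of $S^{n+1}$. When $\ZZ^\varepsilon(\D^{n+1})$ is a simple object, this just means $Z_0\neq0$.

\begin{maintheorem}\label{ThmB}
Let $n\ge0$, let $\ZZ^\varepsilon:\Cob_{n+1+\varepsilon}\to\Lex$ be a categorified TQFT and let $Z_0\in\ZZ^\varepsilon(S^{n+1})$. Then $\ZZ^\varepsilon$ extends to $\Cob^{nc}_{n+1+1}$ with $\ZZ(H_0)=Z_0$ if and only if $Z_0$ is non-degenerate and the object
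$$\ZZ^\varepsilon(S^k\times\D^{n+1-k})\in\ZZ^\varepsilon(S^k\times S^{n-k})$$
is semisimple for $0\le k\le n-1$. It extends to $\Cob_{n+1+1}$ with $\ZZ(H_0)=Z_0$ if and only if, in addition, this object is semisimple for $k=n$. The extensions are unique.
\end{maintheorem}

Thus no handle of positive index has to be supplied and no relation has to be checked. The categories $\ZZ^\varepsilon(\Sigma)$ are not assumed to be semisimple or rigid, and $\ZZ^\varepsilon$ is not assumed to extend to lower dimensions. For example, when $n=1$, every categorified TQFT valued in $\Lex$ with $\ZZ^\varepsilon(\D^2)$ simple and $\ZZ^\varepsilon(S^2)\neq0$ is part of a non-compact 3-dimensional TQFT. None of the conditions with $1\le k\le n$ follows from the others (Example \ref{ExSharp}). Theories given by right exact functors, such as skein theories, are covered by taking opposite categories, which reverses the direction of the handle maps.

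The inductive construction of handles by inverting pairings is due to Walker, see \cite{Wal}. It is developed in the work in progress of Reutter and Walker reported in \cite{Hai}, and in the unitary setting in \cite{Wes}. These constructions start from a fully local theory and impose non-degeneracy or positivity conditions. Non-semisimple theories in dimensions 3 and 4 were built from tensor categories in \cite{CGPV,CGHP}. The chromatic non-degeneracy of \cite{CGHP} is the model for our Lemma \ref{LemTrivial}.

The main point of our proof is that the pairings are forced to be non-degenerate. If one of them were degenerate, a quantity which grows at most exponentially in $N$ would be at least $N!$. This way of comparing growth rates comes from Etingof and Penneys \cite{EP}. They used it to prove rigidity of braided categories and so to identify semisimple modular functors with modular categories, which concerns the semisimple case with $n=1$. See \cite{McR} for its use in non-semisimple braided categories. We apply it to handles of every index.

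In the fully extended setting, the inductive form of the cobordism hypothesis \cite[Sec.~3.1 and 3.4]{Lur} asserts that a non-degenerate equivariant 0-handle is enough whenever the target has adjoints. One might hope for a once-extended version, valid in any target. It is false.

\begin{maintheorem}\label{ThmC}
Let $\Sat$ be the symmetric monoidal bicategory of smooth and proper dg categories over $\mathbb C$, in which every 1-morphism has both adjoints. There is a categorified TQFT $\Cob_{1+1+\varepsilon}\to\Sat$ which admits a non-degenerate $Z_0$ but has no extension to $\Cob^{nc}_{1+1+1}$.
\end{maintheorem}

The example is built from constructible sheaves on $S^2$. We do not know such an example for $n\geq2$.

\subsection{Outline}
Section \ref{SecHandles} fixes notation and recalls what we use from \cite{Hai}. Section \ref{SecIota} proves Theorem \ref{ThmA}. Section \ref{SecFinite} proves Theorem \ref{ThmB}, and its core is Proposition \ref{PropCount}. Section \ref{SecDg} proves Theorem \ref{ThmC}.

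\section{Handle attachments and local operations}\label{SecHandles}
We use the cobordism bicategories of \cite[Sec.~2]{Hai} and put $m=n+1$. Manifolds are compact, smooth and oriented, and corners of $m$-manifolds are rounded. Embeddings of codimension zero preserve orientations and avoid the collars. We fix $\ZZ^\varepsilon$ and drop the superscript when evaluating it.

\subsection{Local operations}
Every closed $n$-manifold is dualizable. We may therefore regard an $m$-manifold $M$ as a 1-morphism $\emptyset\to\partial M$ without changing the relevant sets of 2-morphisms. Then $\ZZ(M)$ is an object of the category $\A(\partial M)$, where $\A(\Sigma):=\Hom_\CC(\one,\ZZ(\Sigma))$. A cobordism $T:\Sigma\to\Sigma'$ gives a functor $\ZZ(T):\A(\Sigma)\to\A(\Sigma')$. We write $\overline T:\Sigma'\to\Sigma$ for the reversed cobordism.

\begin{definition}
Let $u:X\hookrightarrow M$ be an embedding of $m$-manifolds, with exterior $E:\partial X\to\partial M$. Let $f:\ZZ(X)\to y$ be any morphism of $\A(\partial X)$. The \textbf{insertion of $f$ along $u$} is
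$$f(u):=\ZZ(E)(f):\ \ZZ(M)\simeq\ZZ(E)(\ZZ(X))\to\ZZ(E)(y).$$
If $y=\ZZ(Y)$, its target is the value of the manifold obtained by replacing $X$ with $Y$.
\end{definition}

The following rules come from the interchange law and the coherence of $\ZZ^\varepsilon$. They are checked as for relations (2) and (3) in the proof of \cite[Prop.~5.2]{Hai}, where no property of the inserted morphism is used.
\begin{itemize}
\item Insertions along disjoint embeddings commute, and insertion is compatible with composition of embeddings.
\item Insertion is natural for diffeomorphisms of $M$. So an isotopy of $u$ changes $f(u)$ only by an isomorphism of its target. If $f\in\End\ZZ(X)$, then $f(u)\in\End\ZZ(M)$ depends only on the isotopy class of $u$.
\item If $u:X\hookrightarrow X$ shrinks $X$ along a collar, then $f(u)$ is identified with $f$. More generally, $f(u)$ determines $f$ whenever $E$ is a cylinder.
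\end{itemize}
In particular, $r\in\End\ZZ(\D^m)$ acts on $\ZZ(M)$ for connected $M$, by insertion in any ball. Using two disjoint balls, we see that $\End\ZZ(\D^m)$ is commutative.

\subsection{Handle cancellation}
Write
$$X_k=S^k\times\D^{m-k},\qquad Y_k=\D^{k+1}\times S^{n-k},$$
so that the handle $H_{k+1}$ goes from $X_k$ to $Y_k$. A \textbf{framed $k$-sphere} is an embedding $\S:X_k\hookrightarrow M$. Replacing its image with $Y_k$ gives the surgered manifold $M(\S)$, which contains the belt sphere $\{0\}\times S^{n-k}$.

For $0\le k\le n$, let $\iota$ change the sign of the first coordinate in both factors of $X_k$ and of $Y_k$. The reversed sphere is $\overline\S=\S\circ\iota$, and $\iota$ identifies $M(\overline\S)$ with $M(\S)$. Conjugating $f:\ZZ(X_k)\to\ZZ(Y_k)$ by $\iota$ gives a morphism $\overline f$ with $\overline f(\S)=f(\overline\S)$. One calls $f$ \textbf{$\iota$-invariant} if $\overline f=f$.

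A \textbf{cancelling pair} consists of a framed $(k-1)$-sphere $\S$ in $M$ and a framed $k$-sphere $\S'$ in $M(\S)$ whose core meets the belt sphere of $\S$ once, transversely. It determines an isotopy class of diffeomorphisms $\varphi:M\to M(\S)(\S')$, which is unchanged by reversing the spheres \cite[Def.~2.17]{Juh}.

For $0\le k\le m$ there is a standard cancelling pair $(\S_B,\S_B')$ in a ball $B$, with diffeomorphism $\varphi_B$ \cite[Def.~3.4]{Hai}. The ball is a neighborhood of $\S_B$ and of a framed $k$-disk bounding it, and $\S_B'$ is the union of this disk with a copy of the core of the handle. We call a framed sphere \textbf{trivial} if it is the image of $\S_B$ under an embedding of $B$. We say that $Z_k$ and $Z_{k+1}$ \textbf{cancel} if
\begin{equation}\label{EqCancel}
Z_{k+1}(\S'_B)\circ Z_k(\S_B)=\ZZ(\varphi_B).
\end{equation}
We need two results of Ha\"ioun. The first is contained in his verification of relation (4) in \cite[Prop.~5.2]{Hai}.

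\begin{lemma}\label{LemPairs}
Let $1\le k\le n$. The intersection number of a cancelling pair $(\S,\S')$ changes sign when either sphere is reversed. If it is $+1$, then up to isotopy the pair is the image of $(\S_B,\S'_B)$ under an embedding of $B$, and $\varphi$ is $\varphi_B$ extended by the identity.
\end{lemma}

\begin{theorem}[{\cite[Thm.~3.8 and 6.1]{Hai}}]\label{ThmHai}
The map $\ZZ\mapsto(\ZZ(H_k))_k$ is a bijection from extensions of $\ZZ^\varepsilon$ to $\Cob_{n+1+1}$ to families $(Z_0,\dots,Z_{n+2})$ satisfying {\rm(a)} and {\rm(b)}. The same holds for $\Cob^{nc}_{n+1+1}$ and families $(Z_0,\dots,Z_{n+1})$. In both cases an extension is determined by $Z_0$.
\end{theorem}

\subsection{Non-degenerate 0-handles}
Write $S^m=\overline{\D^m}\circ\D^m$. Thus $Z_0$ is non-degenerate if it is the unit of an adjunction $\ZZ(\D^m)\dashv\ZZ(\overline{\D^m})$.

\begin{lemma}\label{LemZero}
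Let $Z_0$ be non-degenerate.
\begin{enumerate}
\item[(i)] A morphism $f:\ZZ(\D^m)\to y$ is determined by $f(u)\circ Z_0$, where $u:\D^m\hookrightarrow S^m$ is the hemisphere.
\item[(ii)] There is a 2-morphism $Z_1$ such that $Z_0$ and $Z_1$ cancel.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1-morphisms $x:c\to\one$ and $y:c\to\ZZ(S^n)$, whiskering and composing with the unit is a bijection
$$\Hom(\ZZ(\D^m)\circ x,\,y)\to\Hom(x,\,\ZZ(\overline{\D^m})\circ y).$$
Taking $x=\id_\one$ gives (i). For (ii), regard $X_0$ as a composite of two disks $S^n\to\emptyset\to S^n$, the second being the one that $\S'_B$ places on the new sphere. Let $x$ be the value of the first disk and $y$ that of $Y_0:S^n\to S^n$. Up to isomorphisms induced by diffeomorphisms, the bijection is $f\mapsto f(\S'_B)\circ Z_0(\S_B)$. So it takes the value $\ZZ(\varphi_B)$.
\end{proof}

\section{Cancellation implies $\iota$-invariance}\label{SecIota}
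In this section $\CC$ is arbitrary. The 1-handle needs its own argument, because the attaching sphere of a 0-handle is empty and cannot be reversed.

\begin{lemma}\label{LemOne}
If $Z_0$ and $Z_1$ cancel, then $Z_1$ is $\iota$-invariant.
\end{lemma}
\begin{proof}
Let $M=X_0=\D_-\sqcup\D_+$ and attach a 0-handle. Draw $M\sqcup S^m$ as a hypersurface of revolution in $\mathbb R\times\mathbb R^m$, with the sphere lying between the two disks. Let $\S_\pm$ be the framed 0-sphere whose feet are small round balls around the center of $\D_\pm$ and around the nearest pole of $S^m$. In both cases, label the foot on $S^m$ by the same point of $S^0$ as in $\S'_B$. Parametrize the feet by the coordinate of $\mathbb R^m$ for one of $\S_\pm$ and by its reflection for the other, as the orientations require.

Rotations of $S^m$ are isotopic to the identity, so \eqref{EqCancel} applies to both spheres and gives $Z_1(\S_\pm)\circ Z_0=\ZZ(\varphi_\pm)$. Since $\S_+$ and $\S_-$ are disjoint,
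$$Z_1(\S_-)\circ\ZZ(\varphi_+)=Z_1(\S_-)\circ Z_1(\S_+)\circ Z_0=Z_1(\S_+)\circ\ZZ(\varphi_-).$$
Now $\varphi_+^{-1}$ carries the foot of $\S_-$ on $S^m$ into $\D_+$, whereas $\varphi_-^{-1}$ carries the foot of $\S_+$ on $S^m$ into $\D_-$. These two feet have the same label. Hence one of $\varphi_+^{-1}\S_-$ and $\varphi_-^{-1}\S_+$ is isotopic to the standard framed sphere of $X_0$, and the other to its reverse. By naturality,
$$Z_1=\ZZ(\psi)\circ\overline{Z_1}$$
for a diffeomorphism $\psi$ of $Y_0=\D^1\times S^n$ fixing the collars.

The local model for cancelling critical points of indices 0 and 1 is $O(m)$-invariant. So $\varphi_\pm$ and the isotopies just used can be taken radial, and then $\psi$ commutes with $O(m)$. For $n\geq1$, such a diffeomorphism has the form $(t,y)\mapsto(h(t),\pm y)$. The sign is $+$ because the collars are fixed, so $\psi$ is isotopic to the identity relative to the collars. For $n=0$ this holds for any $\psi$.
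\end{proof}

The next lemma is the argument of \cite[Thm.~6.1]{Hai}. We repeat it to show that it needs no invariance of the $(k+1)$-handles.

\begin{lemma}\label{LemUnique}
Let $1\le k\le n$ and let $Z_k$ be $\iota$-invariant. Then at most one morphism $f:\ZZ(X_k)\to\ZZ(Y_k)$ cancels $Z_k$.
\end{lemma}
\begin{proof}
Suppose that $f$ and $f'$ do. Since we may reverse $\S$, Lemma \ref{LemPairs} gives $f(\S')\circ Z_k(\S)=\ZZ(\varphi)$ for every cancelling pair, of either sign. The same holds for $f'$.

Let $\S$ be the equator of the core of $M=X_k$, with its product framing. In $M(\S)$, the two hemispheres of the core, closed up by two parallel copies of the core of the handle, give disjoint framed $k$-spheres $\S_\pm$. Both $(\S,\S_\pm)$ are cancelling pairs, so
$$f'(\S_-)\circ\ZZ(\varphi_+)=f'(\S_-)\circ f(\S_+)\circ Z_k(\S)=f(\S_+)\circ\ZZ(\varphi_-).$$
This equation also holds with $f'$ replaced by $f$. Therefore $f'(\S_-)=f(\S_-)$ on $\ZZ(M(\S)(\S_+))$. The cancellation of $\S_+$ pushes the part of $\S_-$ lying in the handle onto the upper hemisphere. So the core of $\varphi_+^{-1}\S_-$ is isotopic to the core of $M$, its exterior is a cylinder, and $f'=f$.
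\end{proof}

\begin{proposition}\label{PropIota}
Let $j\le n+1$. If consecutive members of $Z_0,\dots,Z_j$ cancel, then $Z_1,\dots,Z_j$ are $\iota$-invariant.
\end{proposition}
\begin{proof}
Lemma \ref{LemOne} starts an induction. Suppose that $Z_k$ is $\iota$-invariant and $1\le k<j$. The pair $(\overline{\S_B},\overline{\S'_B})$ has intersection number $+1$. By Lemma \ref{LemPairs},
$$\overline{Z_{k+1}}(\S'_B)\circ Z_k(\S_B)=Z_{k+1}(\overline{\S'_B})\circ Z_k(\overline{\S_B})=\ZZ(\varphi_B).$$
So $\overline{Z_{k+1}}$ cancels $Z_k$, and it equals $Z_{k+1}$ by Lemma \ref{LemUnique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Existence and uniqueness follow from Proposition \ref{PropIota} and Theorem \ref{ThmHai}.

A cobordism built without $k$-handles has no homology in degree $k$ relative to its source, so it is not $H_k$. Hence no generator can be deleted. For the relations, let $\CC$ have one object, one 1-morphism and the group $\mathbb Z$ of 2-morphisms, and let $\ZZ^\varepsilon$ be trivial. Then (a) reads $Z_i+Z_{i+1}=0$. The choice $Z_i=0$ for $i\le k$ and $Z_i=(-1)^i$ for $i>k$ violates only the relation between $Z_k$ and $Z_{k+1}$.
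\end{proof}

\section{Extensions valued in finite categories}\label{SecFinite}
We now take $\CC=\Lex$, with the Deligne product $\boxtimes$. So $\A(\Sigma)=\ZZ(\Sigma)$ is equivalent to the category of finite-dimensional modules over a finite-dimensional $\Bbbk$-algebra. We use three standard facts.
\begin{enumerate}
\item[(F1)] Left exact functors to vector spaces are representable, and the duality between $\Sigma$ and $\overline\Sigma$ gives $\A(\overline\Sigma)\simeq\A(\Sigma)^{op}$. Thus an $m$-manifold $X$, regarded as a cobordism to $\emptyset$, is sent to a functor $\Hom(X^\flat,-)$, where $X^\flat$ has the same length as $\ZZ(X)$.
\item[(F2)] The product $\boxtimes$ is exact in each variable. A product of simple objects is simple, and a product of non-zero morphisms is non-zero. Since cobordisms give left exact functors, inserting monomorphisms gives a monomorphism, also in the presence of other insertions.
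\item[(F3)] After passing to opposite categories, 1-morphisms are finite-dimensional bimodules, composed by tensor product. If $\A(\Sigma)$ corresponds to the algebra $R$, then $\dim\ZZ(\Sigma\times S^1)=\dim R/[R,R]$. This is at least the number of simple objects of $\A(\Sigma)$.
\end{enumerate}
By (F1), a vector $Z_0$ is a morphism $(\overline{\D^m})^\flat\to\ZZ(\D^m)$, and it is non-degenerate exactly when this morphism is invertible. If $\ZZ(\D^m)$ is simple, this is equivalent to $Z_0\ne0$.

\subsection{Necessity of the conditions}
In $\Cob_{n+1+1}$, every cobordism $T:\Sigma\to\Sigma'$ is left adjoint to $\overline T$. The unit and the counit are $T\times[-1,1]$, with its boundary divided in two different ways. Both lie in $\Cob^{nc}_{n+1+1}$ if every component of $T$ meets $\Sigma'$. For $T=\D^m$ the unit is $H_0$.

The proof below adapts the usual argument for semisimplicity of the unit of a multitensor category \cite[Sec.~4.3]{EGNO}. Its last paragraph is well known, see \cite{BDSV}.

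\begin{proposition}\label{PropNec}
The conditions of Theorem \ref{ThmB} are necessary.
\end{proposition}
\begin{proof}
Suppose that a non-compact extension exists. It preserves adjunctions, so $Z_0$ is non-degenerate. Let $0\le k\le n-1$. The product of $S^k$ with a disk $\D^{m-k}$ with two holes makes $\A(\partial X_k)$ a monoidal category, with unit $I=\ZZ(X_k)$. Since $m-k\ge2$, every component of this cobordism has outgoing boundary. So $\otimes$ has a right adjoint, and it is exact in each variable. Likewise $\ZZ(\overline{X_k})=\Hom(I,-)$. The pairing $\Hom(I,a\otimes b)$ is therefore the value of a bent cylinder, and by (F1)
$$\Hom(I,a\otimes b)\simeq\Hom(Da,b)$$
for an anti-equivalence $D$ with $DI\simeq I$.

Let $U\subseteq I$ and $Q=I/U$. The composite $U\otimes I\to U\otimes Q\to I\otimes Q$ is zero. Its first map is an epimorphism and its second is a monomorphism, so $U\otimes Q=0$. Put $U'=D^{-1}Q\subseteq I$ and $V=U\cap U'$. Then $DV$ is a quotient of $Q$, so $U\otimes DV=0$ and
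$$\Hom(V,U)\simeq\Hom(DU,DV)\simeq\Hom(I,U\otimes DV)=0.$$
Hence $V=0$, and $I=U\oplus U'$ by comparing lengths. Thus $I$ is semisimple.

If the extension is defined on all of $\Cob_{n+1+1}$, the bent cylinder $\overline\Sigma\sqcup\Sigma\to\emptyset$ is also sent to an exact functor. By (F1), every object of $\A(\Sigma)$ is then projective. So every object is semisimple, including $\ZZ(X_n)$.
\end{proof}

\subsection{Handles attached along trivial spheres}
In this subsection we assume that $\ZZ(X_0)\simeq\ZZ(\D^m)\boxtimes\ZZ(\D^m)$ is semisimple. Then $\ZZ(\D^m)$ is semisimple. Its endomorphism algebra is commutative, so
$$\ZZ(\D^m)=\bigoplus_e I_e,$$
where $e$ runs over the primitive idempotents and the $I_e$ are pairwise non-isomorphic simple objects.

\begin{lemma}\label{LemTrivial}
Let $1\le k\le n+1$, and suppose that $Z_{k-1}$ and $Z_k$ cancel. If $\ZZ(X_{k-1})$ is semisimple, then the attachment $Z_k(\S_B):\ZZ(B)\to\ZZ(B(\S_B))$ along the trivial $(k-1)$-sphere is a monomorphism. If $k=1$ and $n\geq1$, then $Z_1$ is a monomorphism on each $I_e\boxtimes I_e$.
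\end{lemma}
\begin{proof}
Fix $e$. Let $g$ be $Z_k$ precomposed with the insertion of $e$ in some ball of $X_{k-1}$. Replace $Z_k$ by $g$ in the cancellation relation with $Z_{k-1}$. We can move the ball off the attaching region, so the result is $e\circ\ZZ(\varphi_B)\neq0$. Hence $g\ne0$.

If $k=1$ and $n\ge1$, then $Y_0$ is connected, so $g=Z_1\circ(e\boxtimes e)$. As $I_e\boxtimes I_e$ is simple, this proves the last statement.

In general, choose a simple summand $L$ of $\ZZ(X_{k-1})$ on which $g$ is non-zero, hence a monomorphism. Let $p$ be an idempotent with image $L$. Let $\S_1,\S_2$ be disjoint parallel thin copies of the core of $X_{k-1}$, with the product framing. Isotopy invariance gives $p(\S_1)=p(\S_2)=p$. So the summand obtained by inserting $L$ along both spheres is the image of $p^2=p$, and is non-zero. By (F2), $g(\S_2)\circ g(\S_1)$ is a monomorphism on it.

It follows that $g(\S_2)$ is non-zero on $\ZZ(X_{k-1}(\S_1))$. In this surgered manifold $\S_2$ is trivial, since it bounds a framed parallel copy of the core of the handle. Therefore $g(\S_B)=Z_k(\S_B)\circ e$ is non-zero. The kernel of $Z_k(\S_B)$ is a sum of some of the $I_e$, so it vanishes.
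\end{proof}

We will twice use the following description of a double. Let $G$ be obtained from an $m$-manifold $G'$ by attaching disjoint $m$-dimensional $j$-handles, so that $G=T\circ G'$ for a cobordism $T:\partial G'\to\partial G$.
\begin{itemize}
\item[$(*)$] The manifold $\overline T\circ G$ is obtained from $G'$ by surgery along the attaching spheres, pushed slightly into the interior. The belt spheres of these surgeries are the doubles of the cocores. In particular they meet $G$ in the cocores.
\end{itemize}
Indeed, the two copies of each handle $\D^j\times\D^{m-j}$ in $\overline T\circ T$ glue to form $\D^j\times S^{m-j}$.

\begin{lemma}\label{LemSum}
Suppose that $Z_0$ and $Z_1$ cancel. Let $1\le k\le n$ and let $q:\ZZ(X_k)\to Q$ be non-zero. Let $G$ be a boundary connected sum of $N$ copies of $X_k$. Then the insertion of $q$ along the $N$ framed cores of $G$ is non-zero.
\end{lemma}
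\begin{proof}
Apply $(*)$ with $j=1$ and $G'$ the disjoint union of the $N$ copies. It suffices to show that the insertion $q'$ of $q$ along the cores is non-zero in the larger manifold $\overline T\circ G$. Let $v:\ZZ(X_k)^{\boxtimes N}\to\ZZ(\overline T\circ G)$ be the composite of the $N-1$ attachments of $Z_1$. Choose $e$ with $q\circ e\ne0$. Disjoint insertions commute, so
$$q'\circ v\circ e^{\boxtimes N}=v'\circ(q\circ e)^{\boxtimes N},$$
where $v'$ consists of the same attachments, with $Q$ inserted along the cores. The morphism $(q\circ e)^{\boxtimes N}$ is non-zero. Since $X_k$ is connected, its image is fixed by inserting $e$ in every foot of every 1-handle. By Lemma \ref{LemTrivial} and (F2), $v'$ is a monomorphism on the summand so defined.
\end{proof}

\subsection{Non-degeneracy of the pairings}
Let $1\le k\le n$. Suppose that $Z_0$ is non-degenerate and that consecutive members of $Z_0,\dots,Z_k$ cancel. Identify $B$ with a hemisphere of $S^m$ and set
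$$c_k=Z_k(\S_B)\circ Z_0\in\ZZ(S^m(\S_B)).$$
Here $S^m(\S_B)\simeq S^k\times S^{m-k}$, and $\S'_B$ is the product of $S^k$ with a disk. Its exterior $E$ is again diffeomorphic to $X_k$. By (F1), the vector $c_k$ is a morphism
$$\gamma_k:E^\flat\to\ZZ(X_k)$$
between objects of the same length. For every morphism $f$ with source $\ZZ(X_k)$ we have
\begin{equation}\label{EqGamma}
f(\S'_B)(c_k)=f\circ\gamma_k.
\end{equation}

\begin{proposition}\label{PropCount}
Suppose that $\ZZ(X_j)$ is semisimple for all $0\le j\le\min(k,n-1)$. Then $\gamma_k$ is an isomorphism.
\end{proposition}
\begin{proof}
Suppose not. As the lengths agree, $\gamma_k$ is not an epimorphism. Choose a non-zero $q:\ZZ(X_k)\to Q$ with $q\circ\gamma_k=0$. If $k<n$, then $\ZZ(X_k)$ is semisimple and we take $q$ to be an idempotent endomorphism.

\medskip\noindent\textbf{Step 1: a vanishing rule.}
By \eqref{EqGamma} and Lemma \ref{LemZero}(i), we have $q(\S'_B)\circ Z_k(\S_B)=0$. The morphism $Z_k$ is $\iota$-invariant by Proposition \ref{PropIota}. So Lemma \ref{LemPairs} gives
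\begin{equation}\label{EqVanish}
q(\S')\circ Z_k(\S)=0\qquad\text{for every cancelling pair }(\S,\S').
\end{equation}

\medskip\noindent\textbf{Step 2: systems of arcs.}
Let $P$ be the disk $\D^{k+1}$ with $2N$ round holes, labelled $1,\dots,N$ and $1',\dots,N'$. For every permutation $\sigma$ of $\{1,\dots,N\}$ we choose disjoint properly embedded arcs $a^\sigma_1,\dots,a^\sigma_N$ in $P$, with $a_i^\sigma$ joining hole $i$ to hole $\sigma(i)'$. We require that:
\begin{itemize}
\item $a_i^\sigma$ depends only on $\sigma(1),\dots,\sigma(i)$;
\item if $i$ is the first index with $\sigma(i)\neq\tau(i)$, then $a_i^\sigma$ and $a_i^\tau$ are disjoint.
\end{itemize}
This is done by induction on $i$. The exterior of the first $i-1$ arcs is again a disk with holes, of dimension at least 2. In it we choose pairwise disjoint arcs from hole $i$ to all the primed holes not yet used.

Let $P_\sigma$ be $P$ minus thin neighborhoods of the arcs $a_i^\sigma$. It is a disk with $N$ holes. Let $d_i^\sigma$ be its $i$-th inner boundary sphere, pushed slightly into its interior. Thus $d_i^\sigma$ closely surrounds the holes $i$ and $\sigma(i)'$ and the arc between them. If the neighborhoods are thin enough, and $i$ is the first index where $\sigma$ and $\tau$ differ, then
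\begin{equation}\label{EqOnce}
d_i^\sigma\text{ meets }a_i^\tau\text{ exactly once, transversely,}
\end{equation}
namely near the endpoint of $a_i^\tau$ on hole $i$.

Set $G=P\times\D^{n-k}$ and $G_\sigma=P_\sigma\times\D^{n-k}$. Then $G_\sigma$ is a boundary connected sum of $N$ copies of $X_k$. Its framed cores $\delta^\sigma_1,\dots,\delta^\sigma_N$ are thin neighborhoods of the spheres $d_i^\sigma\times\{0\}$. Define
$$q_\sigma=q(\delta_1^\sigma)\circ\cdots\circ q(\delta_N^\sigma)\ \text{ on }\ZZ(G),\qquad K_\sigma=\ker q_\sigma\subseteq\ZZ(G).$$

\medskip\noindent\textbf{Step 3: the subobjects $K_\sigma$ are independent.}
Fix $\tau$. The manifold $G$ is obtained from $G_\tau$ by attaching $N$ handles of index $k$, with cocores $a_i^\tau\times\D^{n-k}$. Write $G=T\circ G_\tau$ and $F=\ZZ(\overline T)$. By $(*)$, attaching $Z_k$ along framed spheres $\S_1,\dots,\S_N$ in $G_\tau$ gives a morphism
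$$v:\ZZ(G_\tau)\to\ZZ(\overline T\circ G)=F(\ZZ(G)).$$
The sphere $\S_i$ comes from an equator of the $i$-th inner boundary sphere of $P_\tau$, with the product framing. So the $\S_i$ are trivial. They lie in disjoint copies of $B$ close to $\partial G_\tau$, away from the $\delta_j^\tau$.

We claim that
\begin{equation}\label{EqDiag}
F(q_\tau)\circ v\neq0,\qquad F(q_\sigma)\circ v=0\quad\text{for }\sigma\ne\tau.
\end{equation}
For the first statement, perform the insertions of $q$ before the handle attachments. The insertions give a non-zero morphism on $\ZZ(G_\tau)$ by Lemma \ref{LemSum}. The attachments then give a monomorphism by Lemma \ref{LemTrivial} and (F2).

For the second, let $i$ be the first index where $\sigma$ and $\tau$ differ. Attach the handle along $\S_i$ last, and insert $q$ along $\delta_i^\sigma$ first. The belt sphere of $\S_i$ meets $G$ in $a_i^\tau\times\D^{n-k}$. By \eqref{EqOnce}, $(\S_i,\delta_i^\sigma)$ is a cancelling pair, and \eqref{EqVanish} applies. This proves \eqref{EqDiag}.

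The functor $F$ preserves kernels and finite intersections. So $v$ factors through $F(\bigcap_{\sigma\neq\tau}K_\sigma)$ but not through $F(K_\tau)$. Hence $\bigcap_{\sigma\ne\tau}K_\sigma\not\subseteq K_\tau$ for every $\tau$. Listing the permutations in any order, we obtain a chain
\begin{equation}\label{EqChain}
\ZZ(G)\supsetneq K_{\sigma_1}\supsetneq K_{\sigma_1}\cap K_{\sigma_2}\supsetneq\cdots
\end{equation}
with $N!$ strict inclusions.

\medskip\noindent\textbf{Step 4: an exponential bound.}
Suppose that $k=n$. Then $G=P$ is obtained from a disk by applying $2N$ times a fixed cobordism $S^n\to S^n\sqcup S^n$. By (F3), each application multiplies the dimension of the corresponding module by at most a fixed constant. So $\ZZ(G)$ has length at most $C^N$, with $C$ independent of $N$, and \eqref{EqChain} gives $N!\le C^N$.

Suppose that $k<n$. By moving $0\in\D^{n-k}$ towards the boundary, we can isotope all the $\delta_i^\sigma$ into a collar of $\partial G$. So $q_\sigma$ is the component at $\ZZ(G)$ of an idempotent endomorphism of the identity functor of $\A(\partial G)$. Such an idempotent is the projection onto a sum of blocks. Every term of \eqref{EqChain} is therefore a sum of block components of $\ZZ(G)$, and $\A(\partial G)$ has at least $N!$ blocks. By (F3),
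$$N!\le\dim\ZZ(\partial G\times S^1).$$
But $\partial G$ is the connected sum of $2N$ copies of $S^k\times S^{n-k}$. Cutting along the necks exhibits $\partial G\times S^1$ as a composite of two caps and $2N$ copies of a fixed cobordism from $S^{n-1}\times S^1$ to itself. By (F3) again, $\dim\ZZ(\partial G\times S^1)\le C^N$ for some constant $C$.

In both cases we reach a contradiction for large $N$.
\end{proof}

\subsection{Construction of the handles}
\begin{proof}[Proof of Theorem \ref{ThmB}]
Necessity is Proposition \ref{PropNec}, and uniqueness is part of Theorem \ref{ThmHai}.

Suppose that $Z_0$ is non-degenerate and that $\ZZ(X_j)$ is semisimple for $0\le j\le n-1$. Lemma \ref{LemZero}(ii) provides $Z_1$. Suppose that $Z_0,\dots,Z_k$ have been constructed, with $1\le k\le n$. By Proposition \ref{PropCount} and \eqref{EqGamma}, the map
$$\Hom(\ZZ(X_k),\ZZ(Y_k))\to\ZZ(S^m(\S_B)(\S'_B)),\qquad f\mapsto f(\S'_B)(c_k),$$
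is bijective. Let $Z_{k+1}$ be the preimage of $\ZZ(\varphi_B\cup\id)(Z_0)$. By Lemma \ref{LemZero}(i), it satisfies \eqref{EqCancel}. We obtain $Z_0,\dots,Z_{n+1}$, and Theorem \ref{ThmA} gives the non-compact extension.

Suppose that $\ZZ(X_n)$ is semisimple as well. For $k=n+1$, the manifold $B(\S_B)$ is the disjoint union of the sphere $\S'_B$ and a ball, which we identify with $B$ using $\varphi_B$. The morphism
$$Z_{n+1}(\S_B):\ZZ(B)\to\ZZ(B)\otimes\ZZ(S^m)$$
restricts on $I_e$ to $\id\otimes w_e$ for a vector $w_e\in\ZZ(S^m)$. By Lemma \ref{LemTrivial}, $w_e\neq0$. Inserting $e$ in a ball enclosed by $\S_B$ shows that $e\cdot w_e=w_e$. So the $w_e$ are linearly independent, and there is a linear form $Z_{n+2}$ with value 1 on each of them. It cancels $Z_{n+1}$, and Theorem \ref{ThmA} applies again.
\end{proof}

\begin{example}\label{ExSharp}
Let $\Bbbk$ have characteristic $p$, fix $1\le l\le n$, and let $K=K(\mathbb Z/p,m-l)$ be the Eilenberg--MacLane space. Send $\Sigma$ to the category of finite-dimensional local systems on $\operatorname{Map}(\Sigma,K)$. Send a cobordism to pullback followed by underived direct image along the span of mapping spaces. Gluings go to homotopy pullbacks, so base change makes this a categorified TQFT valued in $\Lex$. It is a version of the finite homotopy theories of \cite{FMP}, which require no division below the top dimension.

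The object $\ZZ(\D^m)$ is simple and $\ZZ(S^m)=\Bbbk$, so any non-zero $Z_0$ is non-degenerate. A non-zero stalk of $\ZZ(X_k)$ is the space of functions on a torsor under
$$H^{m-l}(X_k,\partial X_k;\mathbb Z/p)\simeq H_l(X_k;\mathbb Z/p).$$
The monodromy group $H^{m-l-1}(\partial X_k;\mathbb Z/p)\simeq H_l(\partial X_k;\mathbb Z/p)$ acts by translations. For $k\neq l$ the torsor is a point, and $\ZZ(X_k)$ is semisimple. For $k=l$ we get the regular representation of $\mathbb Z/p$, which is not. So the condition with index $l$ is the only one that fails.

For $l=n$, Theorem \ref{ThmB} gives a non-compact extension and shows that there is no extension to $\Cob_{n+1+1}$. For $l<n$ there is not even a non-compact one.
\end{example}

\section{Adjoints do not suffice}\label{SecDg}
We regard smooth and proper dg categories as idempotent complete stable $\mathbb C$-linear $\infty$-categories. The 2-morphisms of $\Sat$ are homotopy classes of natural transformations.

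Let $\Gr$ be the symmetric monoidal $\infty$-category of finite sets and cospans of spaces whose apex is homotopy equivalent to a finite graph. We use the following theorem of Barkan and Steinebrunner, for which we refer to \cite[Sec.~8]{Bia}.

\begin{theorem}\label{ThmGr}
Let $A$ be an $E_\infty$-algebra in a symmetric monoidal $\infty$-category $\mathcal D$. Let $t:A\to\one$ be a morphism such that $A\otimes A\to A\to\one$ is a non-degenerate pairing. Then there is a symmetric monoidal functor $\Phi:\Gr\to\mathcal D$ which restricts to $A$ on maps of finite sets and sends the cospan $*\to*\leftarrow\emptyset$ to $t$.
\end{theorem}

Let $A$ be the dg category of bounded complexes of sheaves on $S^2$, constructible for the stratification by a point $i:\{0\}\to S^2$ and its complement $j:\mathbb R^2\to S^2$. It is generated by the exceptional pair formed by
$$E_0=i_*\mathbb C\qquad\text{and}\qquad E_1=j_!\mathbb C[2],$$
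so it is smooth and proper. Give it the tensor product of sheaves, and put $t=R\Gamma$.

The pairing is $\kappa(a,b)=R\Gamma(a\otimes b)\simeq R\!\Hom(b,Da)^*$, where $D$ is Verdier duality. Now $D$ is an anti-equivalence of $A$. Since $A$ is smooth and proper, $c\mapsto R\!\Hom(-,c)^*$ is an anti-equivalence from $A$ to the category of functors $A\to\Perf(\mathbb C)$. So $\kappa$ is non-degenerate, and Theorem \ref{ThmGr} gives a functor $\Phi$. We pass to homotopy bicategories.

\begin{lemma}\label{LemGraph}
Let $\Gamma$ be a 1-morphism of $\Gr$. Every automorphism of $\Gamma$ which preserves each component is sent by $\Phi$ to the identity 2-morphism of $\Sat$.
\end{lemma}
\begin{proof}
First let $\Gamma:\emptyset\to\{1,2\}$ consist of two edges joining the two marked points, and let $s$ exchange these edges. Let $w\in A\otimes A$ be the copairing, which is the value of a single edge. Then $\Phi(\Gamma)$ is the tensor square of $w$ in the symmetric monoidal category $A\otimes A$, and $\Phi(s)$ is its symmetry.

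The functors $p_a=\kappa(E_a,-)$, for $a=0,1$, are the stalks on the two strata, so they are symmetric monoidal. We have
$$(p_a\otimes p_b)(w)\simeq\kappa(E_a,E_b)\simeq
\begin{cases}\mathbb C&a=b=0,\\ \mathbb C[2]&a=b=1,\\ 0&a\ne b.\end{cases}$$
The symmetry on the tensor square of a line of even degree is the identity. So the image of the idempotent $\frac12(\id-\Phi(s))$ is killed by all four functors $p_a\otimes p_b$. These are the pairings with a set of generators of $A\otimes A$, so the image is zero and $\Phi(s)=\id$. By gluing, $\Phi$ kills the exchange of two parallel edges, possibly loops, in any graph.

In general, we may assume by monoidality that $\Gamma$ is connected, and by duality that all its $r$ marked points are outgoing. We may also assume $r\geq1$, because every self-equivalence of a connected graph is homotopic to a pointed one. Take $\Gamma$ to have loops $x_1,\dots,x_g$ at the first marked point, and edges $y_2,\dots,y_r$ from it to the others. Its automorphisms are those of the free groupoid on these edges which fix the objects. By Nielsen's theorem they are generated by:
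\begin{itemize}
\item transpositions of two loops;
\item inversions of a loop;
\item the moves $z\mapsto xz$, where $x$ is a loop and $z$ is another edge.
\end{itemize}
A transposition exchanges two parallel edges. So does an inversion, after subdividing the loop. The move $z\mapsto xz$ is the product of an inversion with the involution $(x,z)\mapsto(x^{-1},xz)$. This involution exchanges the parallel edges $z$ and $xz$ in the graph which has these two edges in place of $x$ and $z$. So $\Phi$ kills all the generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
In the homotopy bicategory of $\Gr$, identify two parallel 2-morphisms when they induce the same bijection of components. By Lemma \ref{LemGraph}, $\Phi$ descends to this quotient. A connected graph with given marked points is determined up to homotopy by its first Betti number. So the quotient is equivalent to the bicategory of cospans of finite sets in which each element of the apex is labelled by a genus.

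Taking components and genera of surfaces defines a symmetric monoidal 2-functor from $\Cob_{1+1+\varepsilon}$ to this bicategory. Indeed, the genus of surfaces and the first Betti number of graphs obey the same gluing formula. Composing with $\Phi$, we obtain a categorified TQFT $\ZZ^\varepsilon$ with $\ZZ^\varepsilon(S^1)=A$.

The two disks are sent to the constant sheaf functor and to its right adjoint $R\Gamma$. The unit of this adjunction is a non-degenerate $Z_0$. The torus is sent to the Hochschild homology of $A$, which is additive over the exceptional pair. Thus
$$\ZZ^\varepsilon(S^2)=R\Gamma(S^2,\mathbb C)\simeq\mathbb C\oplus\mathbb C[-2],\qquad
\ZZ^\varepsilon(S^1\times S^1)\simeq\mathbb C\oplus\mathbb C.$$
In $\Cob^{nc}_{1+1+1}$, a 1-handle followed by a cancelling 2-handle exhibits the sphere as a retract of the torus. Since $\mathbb C\oplus\mathbb C[-2]$ is not a retract of $\mathbb C\oplus\mathbb C$, no extension exists.
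\end{proof}

\small
\begin{thebibliography}{EGNO}
\bibitem[BDSV]{BDSV} B.~Bartlett, C.~L.~Douglas, C.~J.~Schommer-Pries and J.~Vicary. Modular categories as representations of the 3-dimensional bordism 2-category. arXiv:1509.06811.
\bibitem[Bia]{Bia} A.~Bianchi. Symmetric monoidal extensions and graph cobordisms between finite sets. arXiv:2509.22575.
\bibitem[CGHP]{CGHP} F.~Costantino, N.~Geer, B.~Ha\"ioun and B.~Patureau-Mirand. Skein (3+1)-TQFTs from non-semisimple ribbon categories. arXiv:2306.03225.
\bibitem[CGPV]{CGPV} F.~Costantino, N.~Geer, B.~Patureau-Mirand and A.~Virelizier. Non compact (2+1)-TQFTs from non-semisimple spherical categories. arXiv:2302.04509.
\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik. \emph{Tensor categories}. Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.
\bibitem[EP]{EP} P.~Etingof and D.~Penneys. Rigidity of non-negligible objects of moderate growth in braided categories. arXiv:2412.17681.
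\bibitem[FMP]{FMP} J.~Faria Martins and T.~Porter. A categorification of Quinn's finite total homotopy TQFT with application to TQFTs and once-extended TQFTs derived from strict omega-groupoids. arXiv:2301.02491.
\bibitem[Ha\"i]{Hai} B.~Ha\"ioun. Defining extended TQFTs via handle attachments. arXiv:2412.14649.
\bibitem[Juh]{Juh} A.~Juh\'asz. Defining and classifying TQFTs via surgery. \emph{Quantum Topol.} 9 (2018), 229--321.
\bibitem[Lur]{Lur} J.~Lurie. On the classification of topological field theories. In \emph{Current developments in mathematics, 2008}, Int. Press, 2009, 129--280.
\bibitem[McR]{McR} R.~McRae. Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras. arXiv:2611.17732.
\bibitem[Wal]{Wal} K.~Walker. A universal state sum. arXiv:2104.02101.
\bibitem[Wes]{Wes} G.~Wesley. Unitary TQFTs, unitary disk-like $n$-categories, and higher Hilbert spaces. arXiv:2609.19713.
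\end{thebibliography}
\end{document}
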